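\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Es}{E_\star}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The lower tail of the $p$-spin ground state]{The ground state energy of spherical pure $p$-spin models --- the lower tail at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the spherical pure $p$-spin model with $p\ge3$, we find the exact logarithmic asymptotics of the probability that the maximum of the Hamiltonian falls $x$ below its typical value, uniformly for $x$ from order $1$ to order $N$. The doubly exponential Gumbel tail persists up to an explicit multiple of $\log N$, which depends on the parity of $p$. In a window of bounded width it then crosses over to a Gaussian tail, and we compute the crossover as well. All constants in the tail are functions of $p$ and of the critical overlap from the TAP representation.
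\end{abstract}

\maketitle

\section{Introduction}

Fix $p\ge3$ and let $g_{i_1,\dots,i_p}$ be independent standard Gaussians. The spherical pure $p$-spin model assigns to $\sigma\in\R^N$ with $\|\sigma\|=\sqrt N$ the energy
\[
H_N(\sigma)=N^{-\frac{p-1}2}\sum_{i_1,\dots,i_p=1}^Ng_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}.
\]
We study its maximum $M_N$. Subag \cite[Theorem 1]{TAP} used the generalized TAP representation to compute the ground state energy $\Es=\lim\E M_N/N$. Let $q_c$ be the root in $(0,1)$ of $p(1-q)\log(1-q)+pq-(p-1)q^2=0$, and put
\[
t=\sqrt{\frac{1-q_c}{p}},\qquad c=\frac{q_c}{\sqrt{p(1-q_c)}}.
\]
His formula can be written as $\Es=c+pt$. By \cite[Section 4]{TAP}, $t$ is the smaller root of $p(p-1)t^2-p\Es t+1=0$.

How unlikely is it that $M_N$ falls short of this prediction? Two results address opposite ends of the range. Subag and Zeitouni \cite{SZ} proved that for a constant $K_p$ and every fixed $x$,
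\begin{equation}\label{eq:gumbel}
\P(M_N\le m_N-x)\to\exp(-e^{cx}),\qquad m_N:=N\Es-\frac{\log N}{2c}+K_p.
\end{equation}
For $x$ proportional to $N$, Huang and Sellke \cite{HS} bounded the same probability by $e^{-\Omega(N^2)}$. We determine its logarithm up to a factor $1+o(1)$ at both ends and everywhere in between.

Let $\bar M_N$ be $M_N$ minus the average of $H_N$ over the sphere. Then $\bar M_N\ge0$, and $\bar M_N=M_N$ for odd $p$. Set
\[
J(\lambda)=\frac{\lambda^2-1}2-\log\lambda,\qquad s=\frac{p(p-1)}4(\Es-2t),
\]
and define
\begin{equation}\label{eq:I}
I_N(x)=\min\Big\{e^{cy}+\frac{N^p}{p!}J(\lambda)+\frac{N^{p-2}}{(p-2)!}J(\kappa)\Big\},
\end{equation}
where the minimum is over $y\in\R$ and $\lambda,\kappa\in(0,1]$ such that
\[
y+N\Es(1-\lambda)+s(1-\kappa^2)\ge x.
\]

\begin{thm}[Odd $p$, and the centered maximum]\label{thm:1}
Let $p\ge3$ and $0<E<\Es$. As $N\to\infty$, uniformly in $0\le x\le NE$,
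\[
-\log\P(\bar M_N\le m_N-x)=(1+o(1))\,I_N(x).
\]
\end{thm}

\begin{thm}[Even $p$]\label{thm:2}
Let $p\ge4$ be even and $v_N=(p-1)!!\,N^{1-p/2}$. As $N\to\infty$, uniformly in $x\ge0$,
\[
-\log\P(M_N\le m_N-x)=(1+o(1))\min_{y\in\R}\Big\{e^{cy}+\frac{(x-y)^2}{2v_N}\Big\}.
\]
The minimum equals $(W^2+2W)/(2c^2v_N)$, where $We^W=c^2v_Ne^{cx}$.
\end{thm}

To read off the regimes, let $(\nu,\Sigma)=(p-2,\ p!\,\Es^2)$ for odd $p$ and $(\nu,\Sigma)=(\frac p2-1,\ 2(p-1)!!)$ for even $p$. Put $x_N=\frac\nu c\log N$. The theorems give
\[
-\log\P(M_N\le m_N-x)\sim
\begin{cases}
e^{cx}&\text{if }x-x_N\to-\infty,\\[2pt]
N^\nu(x-x_N)^2/\Sigma&\text{if }x-x_N\to+\infty,\ x=o(N),
\end{cases}
\]
and they describe the window $x=x_N+O(1)$ exactly. So the Gumbel law predicts the right exponent precisely as long as that exponent is $o(N^\nu)$. At the far end, for fixed $\lambda\in(0,1)$, the quantity $-\log\P(M_N\le N\lambda\Es)$ is asymptotic to $N^pJ(\lambda)/p!$ for odd $p$ and to $N^{p/2+1}(1-\lambda)^2\Es^2/\Sigma$ for even $p$.

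These results sharpen the ground state theorem of \cite{TAP}. We do not prove their analogue for the free energy at positive temperature.

\subsection{The transport approach}

The three terms of \eqref{eq:I} are the costs of three ways to lower the maximum. One can push down, one by one, the roughly $e^{cy}$ local maxima above $m_N-y$. One can multiply the whole Hamiltonian by $\lambda$. One can also multiply its harmonic component of degree $p-2$ by $\kappa$. This last operation gains only $O(1)$, but it matters in the crossover window.

For odd $p$ about $N^{p-2}$ local maxima are involved at the crossover, too many for the method of moments. We use instead that $\{\bar M_N\le u\}$ is a convex set of tensors. To bound its probability from below, we map the Gaussian measure into it by a proximal map whose Jacobian is bounded by a product over local maxima. To bound the probability from above, we test the Brenier map onto this set against a vector field built from the local maxima of the \emph{unconditioned} Hamiltonian. In both directions, all the landscape estimates come from the original Gaussian law.

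\subsection{Earlier related works}

The free energy of the spherical models is given by the Crisanti--Sommers formula \cite{CS}, proved by Talagrand \cite{Tal06} and Chen \cite{Chen}. Auffinger, Ben Arous and \v Cern\'y \cite{ABC} computed the mean number of critical points of the pure models, and Subag \cite{2nd} its second moment. These works led to \eqref{eq:gumbel} and to the description of the low temperature Gibbs measure in \cite{geom}.

Large deviations of the ground state energy at speed $N$ were predicted by Lacroix-A-Chez-Toine, Fyodorov and Le Doussal \cite{LFL}, who also found a ``wall'' beyond which the speed should increase. Huang and Sellke \cite{HS} confirmed the upper tail for 1RSB models without a field, and showed that the speed beyond the wall is at least $N^2$. The upper tail for Ising spins is treated in \cite{CGKLM}. For $p=2$ the maximum is an extreme GOE eigenvalue, whose lower large deviations were found in \cite{BDG,DM}.

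Several of our tools are borrowed. The entropy identity \eqref{eq:entropy} underlies Talagrand's transport inequality \cite{Tal96}, its proof in \cite{CE} and its dimensional refinements \cite{BGG}. The convex domination of Gaussian contractions goes back to Harg\'e \cite{Har}. Paouris and Valettas \cite{PV} discovered that the lower tail of a convex Gaussian functional is controlled by its typical fluctuations, and their inequality motivated Section \ref{sec:upper}. Our derivation of the exponential intensity is an infinitesimal form of the invariance argument of \cite{SZ}.

\section{The basic estimates for peaks}

From now on we rescale the sphere to have radius one. Let $\cE$ be the Euclidean space of symmetric $p$-tensors on $\R^N$. For $T\in\cE$ put $H_T(\sigma)=\sqrt N\langle T,\sigma^{\otimes p}\rangle$. The model is $H_G$, with $G$ standard Gaussian in $\cE$. For even $p$ we identify the critical points $\sigma$ and $-\sigma$. We write $\nabla$ for derivatives on the sphere and $\partial$ for derivatives on $\cE$. Then
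\[
\nabla^2H_T(\sigma)=NA_T(\sigma)-pH_T(\sigma),\qquad A_T(\sigma):=\tfrac{p(p-1)}{\sqrt N}\,T[\sigma^{\otimes p-2},\cdot,\cdot]\big|_{\sigma^\perp}.
\]
By polarization, the derivatives of $H_T$ of each fixed order are $O(\|H_T\|_\infty)$ in operator norm.

The space $\cE$ splits into inequivalent irreducible $O(N)$-modules $\cE_j$, $j=p,p-2,\dots$, the spherical harmonics of degree $j$. They have dimensions $d_j\sim N^j/j!$ and orthogonal projections $\Pi_j$. The numbers $a_j=|\Pi_j\sigma^{\otimes p}|$ satisfy
\[
a_p^2=1-O(1/N),\qquad Na_{p-2}^2\to\tbinom p2,\qquad a_j^2=O(N^{-2})\quad(j\le p-4).
\]
For $\kappa\in[0,1]$ let $S_\kappa=\sum_j\kappa_j\Pi_j$, where $\kappa_{p-2}=\kappa$, $\kappa_0=0$, and all other $\kappa_j$ equal $1$. Thus $\bar M_N=\max H_{S_1G}$.

The letters $C$ and $\delta$ denote large and small positive constants. A quantity is \emph{negligible} if it is $O(\exp(-N^\delta))$, and $\simeq$ means equality up to a negligible term. Set
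\[
\epsilon=\frac1{100p},\qquad L=\log^2N,\qquad r=N^{\epsilon-1/2}.
\]
A \emph{peak} of $T$ is a local maximum $\sigma_\alpha$ of $H_T$ of height $h_\alpha>m_N-2L$. We write
\[
\Phi_\alpha=\sqrt N\sigma_\alpha^{\otimes p},\qquad Q_\alpha=\big(ph_\alpha/N-A_T(\sigma_\alpha)\big)^{-1}.
\]
We call $T$ \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] $\|H_T\|_\infty\le CN$, $\max H_T\le m_N+2N^\epsilon$, and $\|H_{\Pi_jT}\|_\infty\le2N^{2/3}$ for $j<p$.
\item[(R2)] $\nabla^2H_T\preceq-\delta N$ wherever $H_T\ge N(\Es-\delta)$.
\item[(R3)] $\frac1N\tr Q_\alpha\le t+CN^{-1/3}$ for every peak.
\item[(R4)] $|\sigma_\alpha\cdot\sigma_{\alpha'}|\le r$ for distinct peaks.
\item[(R5)] For $y\le2L$, at most $C(e^{cy}+N^{1+\epsilon})$ peaks lie above $m_N-y$.
\end{enumerate}
The first proposition says that regularity is typical and is preserved by contractions.

\begin{prop}\label{prop:reg}
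There is a closed convex set $\cC\subset\cE$ such that every $T$ with $\dist(T,\cC)<1/N$ is regular. Moreover, $\E\dist(\Psi(G),\cC)$ is negligible, uniformly over $1$-Lipschitz maps $\Psi:\cE\to\cE$ with $\E\Psi(G)=0$.
\end{prop}

In the next two statements, sums run over the peaks of $S_\kappa G$ and estimates are uniform in $\kappa\in[0,1]$. The function $f$ is smooth and supported in $(m_N-2L,\infty)$, and $Y=Y(G)$ is a Lipschitz map into $\cE$. We assume that $\|f\|_{C^2}$, $|Y(0)|$ and the Lipschitz constant of $Y$ are at most polynomial in $N$.

\begin{prop}\label{prop:ibp}
There is a $C^2$ function $\chi:\cE\to[0,1]$, with polynomially bounded derivatives, such that $\P(\chi(G)\ne1)$ is negligible and $S_\kappa G$ is regular on the support of $\chi$. With $\E^*[\,\cdot\,]=\E[\chi(G)\,\cdot\,]$, the following hold.
\begin{enumerate}
\item[(a)] There are random numbers $c_\alpha=c+O(N^{-1/3})$ such that
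\[
\E^*\sum\big(c_\alpha f(h_\alpha)-f'(h_\alpha)\big)\langle\Phi_\alpha,Y\rangle\simeq
\E^*\sum f(h_\alpha)\frac{\langle\Phi_\alpha,(\partial Y)S_\kappa\Phi_\alpha\rangle}{|S_\kappa\Phi_\alpha|^2}.
\]
\item[(b)] For each $j$,
\[
\E^*\sum f(h_\alpha)\langle\Phi_\alpha,\Pi_jG\rangle\simeq
\kappa_jNa_j^2\,\E^*\sum\Big(f'(h_\alpha)+\big(jt+O(N^{-1/3})\big)f(h_\alpha)\Big).
\]
\item[(c)] There is a number $m^\kappa=m_N-s(1-\kappa^2)+o(1)$ such that, on the interval $(m_N-2L,m_N+2N^\epsilon]$, the measure $\E^*\sum\delta_{h_\alpha}$ has density
\[
\rho_\kappa(h)\simeq(1+O(N^{-1/4}))\,ce^{-c(h-m^\kappa)}.
\]
\end{enumerate}
\end{prop}

Finally, an average of $\Phi_\alpha$ over very many peaks is almost linear in $G$. For a random vector $V=V(G)$, let $V^{\ge2}$ be its projection onto the Wiener chaoses of order at least two, and let $\|V\|_2^2=\E|V|^2$.

\begin{lem}\label{lem:lin}
Suppose that $f$ vanishes below $m_N-L-C$ and that $\|f\|_{C^2}\le Ce^{-cL}$. Then $V=\chi(G)\sum f(h_\alpha)\Phi_\alpha$ satisfies $\|V^{\ge2}\|_2\le N^{1-p/2-1/5}$ for large $N$.
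\end{lem}

\subsection{Proof of Proposition \ref{prop:reg}}

Let $\varrho(u)$ be the intensity of the critical values of $H_G$, and let $E_\infty=2\sqrt{(p-1)/p}$. We use three known facts.
\begin{enumerate}
\item[(K1)] $\Es>E_\infty$, and for each $\gamma>0$ the mean number of critical values above $N(\Es+\gamma)$ is exponentially small \cite{ABC,2nd}.
\item[(K2)] The critical values, shifted by $-m_N$, converge to a Poisson process of intensity $ce^{-ch}dh$. Also, $\varrho(m_N+h)\to ce^{-ch}$ locally uniformly \cite{SZ}.
\item[(K3)] For each $\gamma>0$ there is $\delta>0$ such that, outside an exponentially unlikely event, distinct critical points above $N(\Es-\delta)$ satisfy $|\sigma\cdot\sigma'|\le\gamma$. See \cite{2nd} and \cite[Corollary 13]{geom}.
\end{enumerate}

\emph{Step 1: first moments.} The matrix $A=A_G(\sigma)$ is a GOE matrix with limiting spectrum $[-pE_\infty,pE_\infty]$. It is independent of the value and the gradient at $\sigma$. By the Kac--Rice formula,
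\[
\varrho(u)=C_Ne^{-u^2/2N}\,\E|\det(pu/N-A)|.
\]
For $|u/N-\Es|\le\delta$ let $f_u(z)=\log\max(|pu/N-z|,\delta)$. Then $|\det(pu/N-A)|\le e^{\tr f_u(A)}$, with equality unless $\lambda_{\max}(A)>p(E_\infty+\Es)/2$, an exponentially unlikely event. Moreover, $\tr f_u(A)$ is an $O(1)$-Lipschitz function of $G$. By Gaussian concentration, the $L^1$ and $L^2$ norms of the determinant are comparable, and replacing it by $e^{\tr f_u(A)}$ changes $\varrho$ by a factor $1+o(1)$.

This has two consequences. First, by Cauchy--Schwarz, the critical points $\sigma$ at which an event $\mathcal B_\sigma$ occurs have intensity at most
\begin{equation}\label{eq:palm}
C\varrho(u)\,\P_u(\mathcal B_\sigma)^{1/2},\qquad\P_u=\P(\,\cdot\mid H_G(\sigma)=u,\ \nabla H_G(\sigma)=0).
\end{equation}
Second, after the replacement the logarithmic derivative of $\varrho$ is $-u/N+p\,t(u/N)+O(N^{-1/2})$. Here $t(E)$ is the Stieltjes transform of the semicircle law of $A$ at $pE$, which is the smaller root $z$ of $p(p-1)z^2-pEz+1=0$. In particular $t(\Es)=t$. With (K1) and (K2), the mean number $n(y)$ of critical values above $m_N-y$ therefore satisfies
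\begin{equation}\label{eq:count}
n(y)\le Ce^{cy}\quad(|y|\le N^{1/3}),\qquad n(y)\le Ce^{2cy}\quad(0\le y\le\delta N).
\end{equation}

\emph{Step 2: basins.} A net argument shows that, outside an exponentially unlikely event, $\|H_G\|_\infty\le CN$ and $\|H_{\Pi_jG}\|_\infty\le N^{2/3}$ for $j<p$. By \eqref{eq:palm}, \eqref{eq:count} and (K1), outside another such event every critical point above $N(\Es-\delta)$ has $\lambda_{\max}(A)\le p(E_\infty+\Es)/2$. Third derivatives are $O(N)$, so $\nabla^2H_G\preceq-\delta N$ on a ball of fixed radius around each of these points.

Suppose also that $M_N\le N\Es+o(N)$. For small $\delta'$, each connected component of $\{H_G\ge N(\Es-\delta')\}$ contains a local maximum $\sigma$ and cannot reach the boundary of its ball. Hence (R2) holds for $G$, and every $\tau$ in the component satisfies
\begin{equation}\label{eq:basin}
|\tau-\sigma|^2\le C\big(H_G(\sigma)-H_G(\tau)\big)/N.
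\end{equation}
The same reasoning gives \eqref{eq:basin} for every tensor satisfying (R1) and (R2).

\emph{Step 3: separation.} We claim that, up to negligible probability, distinct critical points above $u_1=m_N-2N^\epsilon$ have overlap at most $r/2$ in absolute value. By \eqref{eq:count} we may assume that $M_N\le m_N+N^\epsilon$. By (K3) it suffices to treat, for dyadic $\omega\in[r/4,\gamma]$ with $\gamma$ a small constant, the events
\[
\mathcal B_\sigma=\{\exists\tau:\ \omega\le|\sigma\cdot\tau|\le2\omega,\ H_G(\tau)\ge u_1\}.
\]
Under $\P_u$ the field is $H^\circ(\tau)+u(\sigma\cdot\tau)^p$, where $H^\circ$ has law $\P_0$. The unconditioned field is $H^\circ$ plus an independent centered Gaussian field, which is nonnegative at any given point with probability at least $1/2$. Hence, with $y=N^{3\epsilon/2}+CN\omega^3$,
\[
\P_u(\mathcal B_\sigma)\le2\,\P(\exists\tau:\ |\sigma\cdot\tau|\ge\omega,\ H_G(\tau)\ge m_N-y).
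\]
Suppose that the events of Step 2 hold and $M_N\le m_N+N^{3\epsilon/2}$. By \eqref{eq:basin}, such a $\tau$ is within $\omega/2$ of a critical point above $m_N-y$. By isotropy, the mean number of these critical points having overlap at least $\omega/2$ with $\pm\sigma$ is at most $Cn(y)e^{-N\omega^2/8}$. For small $\gamma$ we obtain $\P_u(\mathcal B_\sigma)\le C\exp(-\delta N^{3\epsilon/2})$. Since $n(2N^\epsilon)\le e^{CN^\epsilon}$, the claim follows from \eqref{eq:palm}.

\emph{Step 4: the convex set.} Let $f_\star(z)=1/(p\Es-z)$ for $z\le p\Es-\delta_3$, continued along its tangent line for larger $z$. With constants $\delta_1\gg\delta_2\gg\delta_3>0$, all small, let $\cC$ be the set of $T$ such that:
\begin{enumerate}
\item[(i)] $\|H_T\|_\infty\le CN$, $\max H_T\le m_N+N^\epsilon$, and $\|H_{\Pi_jT}\|_\infty\le N^{2/3}$ for $j<p$;
\item[(ii)] $H_T+\delta_1\lambda_{\max}(\nabla^2H_T)\le N(\Es-\delta_2)$ everywhere;
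\item[(iii)] $\frac1N\tr f_\star(A_T(\sigma))\le t+N^{-1/3}$ for all $\sigma$;
\item[(iv)] $H_T(\sigma)+H_T(\tau)\le2m_N-5L$ whenever $r\le|\sigma\cdot\tau|\le1-N^{-1/2}$;
\item[(v)] $\frac1k\sum_{i\le k}H_T(\sigma_i)\le m_N-\frac1c\log k+C$ whenever $N^{1+\epsilon}\le k\le e^{3cL}$ and $|\sigma_i\cdot\sigma_{i'}|\le r$ for all $i\ne i'$.
\end{enumerate}
These conditions are closed and convex, and $0\in\cC$. A perturbation of $T$ of norm $1/N$ changes $H_T$ and its derivatives by $O(N^{-1/2})$. Conditions (i)--(v) therefore give (R1)--(R5), in this order, on the $1/N$-neighborhood of $\cC$. For (R4), note that by (R1) and (R2) distinct peaks stay a fixed distance from each other and from each other's antipodes.

Next we check that $\P(G\notin\cC)$ is negligible. Conditions (i) and (ii) follow from Step 2 and \eqref{eq:count}. A pair violating (iv) lies above $u_1$. By \eqref{eq:basin}, each of its points is within $CN^{(\epsilon-1)/2}$ of a critical point above $u_1$. These critical points are distinct because $|\sigma\cdot\tau|\le1-N^{-1/2}$, and this contradicts Step 3.

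For fixed $\sigma$, the left side of (iii) is a $C/N$-Lipschitz function of $G$ with mean $t+O(N^{-1/2})$. Concentration and a union bound over a $1/N$-net give, up to negligible probability, the two-sided bound
\begin{equation}\label{eq:twosided}
\sup_\sigma\big|\tfrac1N\tr f_\star(A_G(\sigma))-t\big|\le N^{-1/3}.
\end{equation}

The supremum of the left side of (v) is Lipschitz in $G$, with squared constant at most $N/k+Nr^p\le2N^{-\epsilon}$. Put $v=m_N-\frac1c\log k$. By \eqref{eq:basin}, with high probability this supremum is at most $v+\frac1k\sum(h-v)_+$, where the sum runs over critical values $h\le m_N+N^\epsilon$. By \eqref{eq:count} its median is at most $v+C$. Concentration and a union bound over $k$ give (v).

Thus $\E\dist(G,\cC)\le\E|G|\mathbf 1_{G\notin\cC}$ is negligible. The proof is completed by the inequality
\begin{equation}\label{eq:cx}
\E F(\Psi(G))\le\E F(G)\qquad(F\text{ convex},\ \Psi\ 1\text{-Lipschitz},\ \E\Psi(G)=0).
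\end{equation}
To see it, let $B$ and $B'$ be independent Brownian motions in $\cE$. The Clark--Ocone formula gives $\Psi(B_1)=\int_0^1\Gamma\,dB$ with $\|\Gamma\|_{\rm op}\le1$. Adding $\int_0^1(1-\Gamma\Gamma^{\mathsf T})^{1/2}dB'$ produces a standard Gaussian vector whose conditional mean given $B$ is $\Psi(B_1)$. Now apply Jensen's inequality. \qed

\subsection{Proof of Proposition \ref{prop:ibp}}

Let $\mathcal A$ be the set of $G\in\cC$ which satisfy \eqref{eq:twosided} and for which both $S_0G$ and $S_1G$ are within $1/(2N)$ of $\cC$. Its complement has negligible probability. Let $\chi$ be the convolution of the indicator of the $1/(8N)$-neighborhood of $\mathcal A$ with the probability density proportional to $(1-|8NT|^2)_+^3$. Then $\chi=1$ on $\mathcal A$.

On the support of $\chi$, every $S_\kappa G$ is regular by convexity. There we also have $\|A_{S_\kappa G}-A_G\|_{\rm op}\le CN^{-1/3}$, so
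\begin{equation}\label{eq:trQ}
\tfrac1N\tr Q_\alpha=t+O(N^{-1/3}).
\end{equation}
Since there are at most $e^{CL}$ peaks, all terms below that contain a derivative of $\chi$ are negligible.

The peaks of a regular tensor $T$ move smoothly with $T$. For $Z\in\cE$, let $Z_k$ be the restriction of $Z[\sigma_\alpha^{\otimes p-k},\cdot]$ to $\sigma_\alpha^\perp$. Maximizing $H_{T+Z}$ in the chart $w\mapsto(\sigma_\alpha+w)/\sqrt{1+|w|^2}$ gives, with $w=pN^{-1/2}Q_\alpha Z_1$,
\begin{equation}\label{eq:taylor}
\begin{aligned}
h_\alpha(T+Z)={}&h_\alpha+\sqrt NZ_0+\tfrac{p^2}2Z_1\cdot Q_\alpha Z_1\\
&+\sqrt N\Big(\tbinom p2Z_2[w,w]-\tfrac p2Z_0|w|^2+\tbinom p3T_3[w,w,w]\Big)+O(|Z|^4).
\end{aligned}
\end{equation}
In particular $\partial h_\alpha=\Phi_\alpha$ and $\partial^2h_\alpha\succeq0$. The spherical Laplacian has eigenvalue $-j(j+N-2)$ on $\cE_j$, so isotropy gives
\begin{equation}\label{eq:traces}
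\tr(\Pi_j\partial^2h_\alpha)=a_j^2\,\tfrac{j(j+N-2)}{N-1}\tr Q_\alpha,\qquad\tr\partial^2h_\alpha=p\tr Q_\alpha.
\end{equation}
Also $(\partial^2h_\alpha)\Pi_j\Phi_\alpha=0$, because $H_{\Pi_j\Phi_\alpha}$ is zonal about $\sigma_\alpha$ and has zero gradient there.

Apply the identity $\E\langle G,\mathcal V\rangle=\E\operatorname{div}\mathcal V$ to the field
\[
\mathcal V=\chi\sum f(h_\alpha)\langle\Phi_\alpha,Y\rangle\frac{S_\kappa\Phi_\alpha}{|S_\kappa\Phi_\alpha|^2}.
\]
The denominator is a constant equal to $N+O(1)$. By the last remark, $\Phi_\alpha$ has zero derivative when $G$ moves in the direction $S_\kappa\Phi_\alpha$. We obtain (a) with
\[
c_\alpha=\frac{h_\alpha-\tr(S_\kappa^2\partial^2h_\alpha)}{|S_\kappa\Phi_\alpha|^2}=\Es-pt+O(N^{-1/3}).
\]
The field $\chi\sum f(h_\alpha)\Pi_j\Phi_\alpha$ gives (b), by \eqref{eq:trQ} and \eqref{eq:traces}.

For (c), omit the factor $\langle\Phi_\alpha,Y\rangle$ from $\mathcal V$. Then $\int(\tilde cf-f')\,d\rho_\kappa$ is at most $\|f\|_\infty$ times a negligible quantity. Here $\tilde c(h)=c+O(N^{-1/3})$ is the mean of $c_\alpha$ given $h_\alpha=h$. So the distribution $\rho_\kappa'+\tilde c\rho_\kappa$ is a measure of negligible mass. Integrating from the left endpoint gives the stated form of $\rho_\kappa$ for some $m^\kappa\in[-\infty,\infty)$.

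It remains to locate $m^\kappa$. The fields $H_{S_1G}$ and $H_G$ differ by a constant which is $O(N^{-1/4})$ up to negligible probability. So (K2) gives $m^1=m_N+o(1)$: the convergence of $\varrho$ bounds $\rho_1$ from above, and the Poisson limit with Fatou's lemma bounds it from below. Now let $f\ge0$ be a fixed bump function centered at $m_N$. By (b),
\begin{align*}
\frac d{d\kappa}\int f\rho_\kappa&=\E^*\sum f'(h_\alpha)\langle\Phi_\alpha,\Pi_{p-2}G\rangle\\
&\simeq\Big(\kappa\tbinom p2c\,\big(c+(p-2)t\big)+o(1)\Big)\int f\rho_\kappa.
\end{align*}
The coefficient is $2cs\kappa+o(1)$, and integration in $\kappa$ proves (c). \qed

\subsection{Proof of Lemma \ref{lem:lin}}

The chaos expansion gives $\|V^{\ge2}\|_2^2\le\E|\partial^2V|^2$, with the Hilbert--Schmidt norm on the right. Let $P_\alpha$ be the third derivative of $T\mapsto\int_0^{h_\alpha(T)}f$ at $S_\kappa G$. Since $S_\kappa$ is a contraction, it suffices to bound $|\sum P_\alpha|^2$. By (R5) at most $Ce^{cL}$ peaks contribute, and the diagonal terms total at most $N^Ce^{-cL}$.

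By \eqref{eq:taylor}, $P_\alpha$ is a combination of boundedly many tensors $\sigma_\alpha^{\otimes3p-k}\otimes U$ with permuted indices. The coefficients are $O(e^{-cL})$, and the $k$-tensor $U$ is one of
\[
N^{3/2},\qquad N^{1/2}Q_\alpha,\qquad N^{-1/2}Q_\alpha^2,\qquad N^{-1/2}Q_\alpha\otimes Q_\alpha,\qquad N^{-1}Q_\alpha^{\otimes3}T_3,
\]
with $k=0,2,2,4,3$ respectively. We have $\|Q_\alpha\|_{\rm op}\le C$, and $|T_3[w,w',w'']|\le C\sqrt N$ for unit vectors. In each case it follows that contracting all but $l$ indices of $U$ with unit vectors leaves a tensor of Hilbert--Schmidt norm at most $CN^{(3-k)/2+l/4}$.

Take two such tensors belonging to distinct peaks, and suppose that $l$ indices of $U$ meet indices of $U'$ in their inner product. Then $\sigma_\alpha$ meets $\sigma_{\alpha'}$ exactly $3p-k-k'+l$ times. By (R4) and Cauchy--Schwarz, the inner product is at most
\[
Cr^{3p-k-k'+l}N^{3-(k+k'-l)/2}\le C(r\sqrt N)^{3p}N^{3-3p/2}\le CN^{2-p-0.47},
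\]
where we used $p\ge3$. Summing over pairs of peaks proves the lemma. \qed

\section{Proof of Theorem \ref{thm:1}}

It suffices to treat an arbitrary sequence $x=x(N)$, and we pass to subsequences freely. We shall often use that $J(\lambda)\ge(1-\lambda)^2$ on $(0,1]$. Applied to a minimizer of \eqref{eq:I}, this shows that
\begin{equation}\label{eq:poisson}
I_N(x)\sim e^{cx}\qquad\text{if }e^{cx}=o(N^{p-2}).
\end{equation}
For bounded $x$ the theorem thus follows from \eqref{eq:gumbel}. Assume that $x\to\infty$, and set
\[
u=m_N-x,\quad\cK=\{T:\max H_{S_1T}\le u\},\quad D=-\log\P(G\in\cK),\quad I=I_N(x).
\]
Both $D$ and $I$ tend to infinity. Taking $y=0$ and $\kappa=1$ shows that $I\le CN^{p-2}x^2$. Hence a minimizer has $y\le C\log N$ and $N(1-\lambda)\le Cx$. It satisfies the constraint with equality.

\subsection{Proof that $D\le(1+o(1))I$}

In this subsection we work in $\bar\cE=S_1\cE$, and $G$ is standard Gaussian there. For $S=\lambda S_\kappa$ put
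\[
\Xi(G)=\tfrac12|SG|^2-\tfrac12|G|^2-\log\det S.
\]
Then $\E\Xi=\sum_{j\ge1}d_jJ(\lambda\kappa_j)$ and $\operatorname{Var}\Xi\le2\E\Xi$. Since $\sqrt{J(\lambda\kappa)}\le\sqrt{J(\lambda)}+\sqrt{J(\kappa)}$,
\begin{equation}\label{eq:Xi}
\E\Xi\le(1+o(1))\Big(\frac{N^p}{p!}J(\lambda)+\frac{N^{p-2}}{(p-2)!}J(\kappa)\Big).
\end{equation}

Suppose first that $x\ge\log^{3/2}N$. Then $I\sim N^pJ(1-x/(N\Es))/p!$. Take $\kappa=1$ and $\lambda=u/(m_N+\log N)$. By \eqref{eq:gumbel}, $SG\in\cK$ with probability tending to one. The identity $\P(G\in\cK)=\E e^{-\Xi}\mathbf 1_{SG\in\cK}$ then gives the claim.

Now let $x\le\log^{3/2}N$, and let $(y,\lambda,\kappa)$ be a minimizer, so that $1-\lambda=O(\log^{3/2}N/N)$.

\emph{Step 1: a convex potential.} Fix a small $\gamma>0$ and put
\[
c'=c-\gamma,\qquad\tau=\frac{\log(c'/\gamma)}{c'-\gamma},\qquad\ell(h)=\gamma\,(h-u+\tau)_+.
\]
Define $\psi$ on $(-\infty,u)$ by
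\[
e^{-c'(h+\psi(h))}=\int_h^uc'e^{-c'v+\ell(v)}dv.
\]
The choice of $\tau$ makes $\psi$ vanish on $(-\infty,u-\tau]$. Differentiating the definition gives
\begin{equation}\label{eq:psi}
\log(1+\psi')-c'\psi=\ell.
\end{equation}
Thus $\psi$ is $C^1$ and nondecreasing, and it has a logarithmic singularity at $u$. Let $\Theta(h)=\int_{-\infty}^h\psi$ for $h\le u$, and $\Theta(h)=\infty$ for $h>u$.

For a convex nondecreasing $f\ge0$, let $\cF_f(T)$ be the supremum of $\sum_if(H_T(\sigma_i))$ over families of at most $e^{3cL}$ points with pairwise overlaps in $[-\frac12,\frac12]$. This is a convex function of $T$. If $T$ is regular and $f$ vanishes below $m_N-2L$, then $\cF_f(T)=\sum f(h_\alpha)$, by \eqref{eq:basin}, (R4) and (R5).

Put $U=\cF_\Theta/N$. Let $X$ minimize $\frac12|X-G|^2+U(SX)$, and set $Z=SX$. Then $Z\in\cK$. The proximal map $G\mapsto X$ is $1$-Lipschitz and commutes with $O(N)$. Since $\bar\cE$ has no nonzero invariant vector, $\E X=0$.

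By Proposition \ref{prop:reg}, $\dist(Z,\cC)<1/N$ with probability tending to one. On this event $\max H_Z<u$: otherwise, as $\psi(u-)=\infty$, shrinking $X$ slightly would decrease the objective. So $Z$ lies in the open set
\[
\mathcal O=\{z\in\bar\cE:\dist(z,\cC)<1/N,\ \max H_z<u\}.
\]
On $\mathcal O$ the function $U$ is $C^2$, and the optimality condition reads $G=g(Z)$, where $g(z)=S^{-1}z+S\,\partial U(z)$.

\emph{Step 2: the Jacobian.} On $\mathcal O$ we have
\[
\partial U=\frac1N\sum\psi(h_\alpha)\Phi_\alpha,\qquad
\partial^2U=\frac1N\sum\big(\psi'(h_\alpha)\Phi_\alpha\Phi_\alpha^{\mathsf T}+\psi(h_\alpha)\partial^2h_\alpha\big).
\]
The function $\log\det(1+\cdot)$ is subadditive on positive semidefinite matrices, and $S\preceq1$. By \eqref{eq:traces} and (R3),
\[
\log\det\partial g\le-\log\det S+\sum\Big(\log(1+\psi'(h_\alpha))+(pt+o(1))\psi(h_\alpha)\Big).
\]
By (R1), $\langle S^2z,\Phi_\alpha\rangle=N\Es+o(N)$, and so
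\[
\tfrac12|Sg(z)|^2\ge\tfrac12|z|^2+\langle S^2z,\partial U\rangle=\tfrac12|z|^2+(\Es+o(1))\sum\psi(h_\alpha).
\]
Let $\varphi$ be the standard Gaussian density. Since $\Es-pt=c>c'$, these two bounds and \eqref{eq:psi} give, for large $N$,
\begin{equation}\label{eq:density}
\varphi(g(z))\det\partial g(z)\le\varphi(z)\exp\big(\Xi(g(z))+\cF_\ell(z)\big),\qquad z\in\mathcal O.
\end{equation}

\emph{Step 3: conclusion.} We have $(u-\tau)/\lambda=m^\kappa-y-\tau+o(1)$. By \eqref{eq:cx} and Proposition \ref{prop:ibp}(c),
\[
\E\cF_\ell(Z)\le\E\cF_\ell(SG)\simeq\E^*\sum\ell(\lambda h_\alpha)=(1+o(1))\frac\gamma ce^{c\tau}e^{cy}.
\]
By the inequalities of Markov and Chebyshev, with probability bounded away from zero we have simultaneously
\[
Z\in\mathcal O,\qquad\cF_\ell(Z)\le(1+\gamma)\frac\gamma ce^{c\tau}e^{cy},\qquad\Xi(G)\le\E\Xi+\gamma I.
\]
Integrate \eqref{eq:density} over the corresponding set of $z$, which is contained in $\cK$. The area formula yields
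\[
D\le(1+\gamma)\frac\gamma ce^{c\tau}e^{cy}+\E\Xi+\gamma I+O_\gamma(1).
\]
As $\gamma\to0$ we have $\gamma e^{c\tau}/c\to1$. Together with \eqref{eq:Xi}, this proves the claim. In particular, $D\le CN^p$ in all cases.

\subsection{Proof that $I\le(1+o(1))D$}\label{sec:upper}

We return to the full space $\cE$. Let $\Psi$ be the Brenier map from the Gaussian measure to its conditioning on the convex set $\cK$. By Caffarelli's contraction theorem \cite{Caf}, $\Psi$ is $1$-Lipschitz, and $\partial\Psi$ is symmetric with $0\preceq\partial\Psi\preceq1$. The change of variables formula says that almost surely
\[
D=\tfrac12|\Psi(G)|^2-\tfrac12|G|^2-\log\det\partial\Psi(G).
\]
The set $\cK$ is invariant under $O(N)$ and under adding constants to the Hamiltonian. Hence $\E\Psi=0$, and by Schur's lemma $\Lambda:=\E\partial\Psi=\sum_j\lambda_j\Pi_j$ with $\lambda_j\in(0,1]$. The first chaos of $\Psi$ is $\Lambda G$. Put $\hat A=\Lambda^{-1/2}(\partial\Psi)\Lambda^{-1/2}$. Taking expectations gives
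\begin{equation}\label{eq:entropy}
D=\sum_jd_jJ(\lambda_j)+\tfrac12\|\Psi^{\ge2}\|_2^2+D_0,\qquad D_0:=\E\tr(\hat A-1-\log\hat A)\ge0.
\end{equation}
Set $\lambda=\lambda_p$, $\kappa=\lambda_{p-2}$ and $z_N=N^{1-p/2}\sqrt D$. By \eqref{eq:entropy}, $N(1-\lambda)\le Cz_N\le CN$. We will show that whenever $\theta\to\infty$ and $\theta\le CN^p$,
\begin{equation}\label{eq:main}
\begin{aligned}
x\le{}&\frac{\log\theta}c+N\Es(1-\lambda)+s(1-\kappa^2)+\frac{D_0-\theta}{c\theta}\\
&+CN^{-1/5}(x+z_N)+C\theta N^{5/4-p}+o(1).
\end{aligned}
\end{equation}
All sums below run over the peaks of $S_\kappa G$.

\emph{Step 1: the test field.} Let $\zeta$ be a smooth cutoff with bounded derivatives. It increases from $0$ to $1$ on $[m^\kappa-L-1,m^\kappa-L]$, equals $1$ up to $m^\kappa$, and decreases to $0$ on $[m^\kappa,m^\kappa+1]$. Let $\zeta'_\pm$ be the positive and negative parts of $\zeta'$. With $\eta=N^{-1/4}$ and $k(h)=\theta e^{(c-\eta)(h-m^\kappa)}$, define
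\[
b=k\zeta,\qquad b_\alpha=b(h_\alpha),\qquad w_\alpha=(k\zeta'_-)(h_\alpha)+(c_\alpha-c+\eta)b_\alpha.
\]
Then $w_\alpha\ge0$ and $c_\alpha b(h_\alpha)-b'(h_\alpha)=w_\alpha-(k\zeta'_+)(h_\alpha)$. By Proposition \ref{prop:ibp}(c) and (R5),
\begin{equation}\label{eq:sumb}
\E^*\sum b_\alpha\le C\theta L,\qquad\sum b_\alpha\le C\theta N^{1+\epsilon}\ \text{ on the support of }\chi.
\end{equation}

Let $Y=S_\kappa G-S_1\Psi(G)$. Since $\Psi(G)\in\cK$, we have $\langle\Phi_\alpha,Y\rangle\ge h_\alpha-u$. Apply Proposition \ref{prop:ibp}(a) with $f=b$. On its right side we may replace $S_\kappa$ and $S_1$ by the identity at a cost $O(N^{-1/2}\theta L)$, because each moves $\Phi_\alpha$ by $O(1)$. This gives
\begin{equation}\label{eq:test}
\E^*\sum w_\alpha(h_\alpha-u)\le\E^*\tr B(1-\partial\Psi)+\E\langle V,Y\rangle+o(\theta),
\end{equation}
where
\[
B=\frac1N\sum b_\alpha\Phi_\alpha\Phi_\alpha^{\mathsf T},\qquad V=\chi\sum(k\zeta'_+)(h_\alpha)\Phi_\alpha.
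\]

\emph{Step 2: the trace term.} Write $\Delta(v)=v-\log(1+v)$ and $\hat B=\Lambda^{1/2}B\Lambda^{1/2}$. Applying $\log v\le v-1$ to the eigenvalues of $(1+\hat B)\hat A$ gives
\[
\tr\hat B(1-\hat A)\le\tr(\hat A-1-\log\hat A)+\tr\Delta(\hat B).
\]
As $\Lambda\preceq1$, we have $\tr\Delta(\hat B)\le\tr\Delta(B)$.

The nonzero eigenvalues of $B$ are those of the Gram matrix with entries $\sqrt{b_\alpha b_{\alpha'}}(\sigma_\alpha\cdot\sigma_{\alpha'})^p$. Interpolate linearly from its diagonal part to the matrix itself. The first derivative of $\tr\Delta$ vanishes at the start. The second derivative is at most the squared Hilbert--Schmidt norm of the off-diagonal part. By (R4),
\[
\tr\Delta(B)\le\sum\Delta(b_\alpha)+r^{2p}\Big(\sum b_\alpha\Big)^2.
\]
Finally, $\tr B(1-\partial\Psi)=\tr\hat B(1-\hat A)+\tr B(1-\Lambda)$, and the last term is at most $(1-\lambda+C/N)\sum b_\alpha$. With \eqref{eq:sumb} we conclude that
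\begin{equation}\label{eq:traceterm}
\E^*\tr B(1-\partial\Psi)\le D_0+\E^*\sum\Delta(b_\alpha)+\theta^2N^{5/4-p}+C\theta L(z_N+1)/N.
\end{equation}

\emph{Step 3: the deep peaks.} The vector $Y$ has mean zero. By the choice of $\kappa$, its first chaos is
\[
(1-\lambda)\Pi_pG+\sum_{1\le j\le p-4}(1-\lambda_j)\Pi_jG.
\]
Parts (b) and (c) of Proposition \ref{prop:ibp} give
\[
\E\langle V,\Pi_pG\rangle=c\theta N(c+pt)(1+O(\eta L)),
\]
and $\E\langle V,\Pi_jG\rangle=O(\theta/N)$ for $j\le p-4$. For the higher chaoses we apply Lemma \ref{lem:lin} to $V/\theta$, and use $\|Y^{\ge2}\|_2\le\sqrt{2D}$ from \eqref{eq:entropy}. Altogether,
\begin{equation}\label{eq:deep}
\E\langle V,Y\rangle\le c\theta N\Es(1-\lambda)+C\theta N^{-1/5}z_N+o(\theta).
\end{equation}

\emph{Step 4: two integrals.} Let $\zeta_0=\int_{m^\kappa}^\infty\zeta=\int(h-m^\kappa)\zeta'_-(h)\,dh$. By Proposition \ref{prop:ibp}(c),
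\[
\E^*\sum w_\alpha(h_\alpha-u)=c\theta(m^\kappa-u+\zeta_0)+O\big(\theta\eta L(x+L)\big).
\]
To bound $\E^*\sum\Delta(b_\alpha)$, note that $\Delta$ is $1$-Lipschitz, so setting $\eta=0$ in $b$ costs $O(\theta\eta L^2)$. Above $m^\kappa$ use $\Delta(b)\le b$, and below $m^\kappa$ substitute $v=e^{-c(h-m^\kappa)}$. This gives
\[
\E^*\sum\Delta(b_\alpha)\le c\theta\zeta_0+\int_1^\infty\Delta(\theta/v)\,dv+o(\theta).
\]
The integral equals $(1+\theta)\log(1+\theta)-\theta=\theta\log\theta-\theta+o(\theta)$. Insert these estimates, \eqref{eq:traceterm} and \eqref{eq:deep} into \eqref{eq:test}, and divide by $c\theta$. Since $m^\kappa-u=x-s(1-\kappa^2)+o(1)$, we obtain \eqref{eq:main}.

\emph{Step 5: the choice of $\theta$.} Suppose that $z_N$ is bounded. Fix $\gamma>0$ and take $\theta=D_0+\gamma D=O(N^{p-2})$. Then \eqref{eq:main} gives $x=O(\log N)$, so its second line is $o(1)$. The triple $(\frac1c\log\theta+o(1),\lambda,\kappa)$ is therefore admissible in \eqref{eq:I}. By \eqref{eq:entropy}, $I\le(1+\gamma+o(1))D$.

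Suppose instead that $z_N\to\infty$, and take $\theta=D/\sqrt{z_N}$. Then $D_0/\theta\le\sqrt{z_N}$ and $\theta N^{5/4-p}=z_N^{3/2}N^{-3/4}=o(z_N)$. So \eqref{eq:main} becomes
\[
x\le\tfrac1c\log\theta+N\Es(1-\lambda)+o(z_N).
\]
Thus $(\frac1c\log\theta,\lambda',1)$ is admissible for some $\lambda'=\lambda-o(z_N/N)$. Since $D\le CN^p$, both $\lambda$ and $\lambda'$ stay in an interval $[\delta,1]$, on which $\sqrt J$ is Lipschitz. Hence $\sqrt{d_pJ(\lambda')}\le(1+o(1))\sqrt D$. As $\theta=o(D)$, we get $I\le(1+o(1))D$. This completes the proof of Theorem \ref{thm:1}. \qed

\section{Proof of Theorem \ref{thm:2}}

We have $M_N=\bar M_N+\xi$, where $\xi=H_{\Pi_0G}$ is a centered Gaussian variable independent of $\bar M_N$. Its variance is $N\E(\sigma\cdot\tau)^p\sim v_N$, with $\sigma$ and $\tau$ independent and uniform. Let $I$ now denote the minimum in Theorem \ref{thm:2}. The minimizer solves $ce^{cy}=(x-y)/v_N$, and the substitution $W=c(x-y)$ gives the closed form. Bounded $x$ is covered by \eqref{eq:gumbel}, so assume that $x\to\infty$.

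If $x>N^{1/4}$, the minimizer is $o(x)$ and $I\sim x^2/(2v_N)$. For fixed $\gamma\in(0,1)$,
\begin{align*}
\P(\bar M_N\le m_N)\,\P(\xi\le-x)&\le\P(M_N\le m_N-x)\\
&\le\P(\bar M_N\le m_N-\gamma x)+\P(\xi\le-(1-\gamma)x).
\end{align*}
By Theorem \ref{thm:1}, monotonicity and $\bar M_N\ge0$, the first term on the right is at most $\exp(-\delta\gamma^2N^{p-2}x^2)$. Since $p-2>p/2-1$, the Gaussian term dominates, and the claim follows on letting $\gamma\to0$.

If $x\le N^{1/4}$, then $I\le CN^{(p-1)/2}=o(N^{p-2})$, and the minimizer $y$ lies in $[0,x]$. By Theorem \ref{thm:1},
\[
\P(M_N\le m_N-x)\ge\P(\bar M_N\le m_N-y)\,\P(\xi\le y-x)\ge e^{-(1+o(1))I}.
\]
For the converse, Theorem \ref{thm:1}, \eqref{eq:poisson} and monotonicity give, uniformly in $y\ge0$,
\[
-\log\P(\bar M_N\le m_N-y)\ge(1-o(1))\min(e^{cy},I).
\]
Fix $\gamma>0$. Splitting according to the value of $\bar M_N$, we bound $\P(M_N\le m_N-x)$ by
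\[
\P(\xi\le-x)+\P(\bar M_N\le m_N-x)+\sum_{y\in\gamma\mathbb Z\cap[0,x]}\P(\bar M_N\le m_N-y)\,\P(\xi\le y+\gamma-x).
\]
Each term is at most $\exp(-(1-o(1))e^{-c\gamma}I)$, and there are $e^{o(I)}$ terms. Letting $\gamma\to0$ finishes the proof. \qed

\end{document}
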